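\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}{\mathbf}
\newcommand{\T}{\mathrm{T}}
\newcommand{\msc}{m_{\mathrm{sc}}}
\newcommand{\mMP}{m_{\mathrm{MP}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Nearly Hermitian random matrices, one row at a time]{Spectra of nearly Hermitian random matrices, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mat W$ be an $n\times n$ Wigner matrix, and let $\mat P$ be a deterministic matrix of bounded rank and norm, not necessarily Hermitian. O'Rourke and Wood located the outliers of $n^{-1/2}\mat W+\mat P$ and showed that every other eigenvalue has imaginary part at most $n^{-1+\eps}$ and real part at most $2+n^{-2/3+\eps}$ in absolute value. Their proof quotes eigenvalue rigidity, the isotropic local semicircle law, and an earlier theorem on outliers. We give a short proof that assumes none of these. We reveal the matrix one row at a time and move the spectral parameter along a straight line, which makes the resolvent nearly a martingale. The only probabilistic input is Burkholder's inequality. The argument also gives the companion theorem for sample covariance matrices.
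\end{abstract}

\maketitle

\section{Introduction and notation}

A basic problem of matrix analysis is to describe how the spectrum of a Hermitian matrix $\mat M$ responds to a perturbation $\mat P$. If $\mat P$ is Hermitian too, the eigenvalues stay real. Otherwise they may all leave the real line, even when $\mat P$ has a single nonzero entry \cite[Example 1.1]{OW}, and one would like to know how far they go. Write $\lambda_1(\mat A),\dots,\lambda_n(\mat A)$ for the eigenvalues of an $n\times n$ matrix $\mat A$, with multiplicity, and $\|\mat A\|_2$ for its Frobenius norm. The classical answer is the inequality of Kahan \cite{K},
\[
 \sum_{i=1}^n |\Im\lambda_i(\mat M+\mat P)|^2\le \tfrac14\|\mat P-\mat P^*\|_2^2 .
\]
When $\mat P$ has bounded rank and norm, it places a typical eigenvalue within $O(n^{-1/2})$ of the real line.

O'Rourke and Wood \cite{OW} showed that much more is true when $\mat M$ is a normalized Wigner matrix: all eigenvalues, apart from boundedly many outliers, are within $n^{-1+\eps}$ of the real line. They deduce this from three substantial results. These are the rigidity of the extreme eigenvalues \cite{EKYY,EYY}, the isotropic local semicircle law \cite{BEKYY,KY}, and the description of the outliers in \cite{OR}. Nearly all of the work lies in those results, which suggests the following question.

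\begin{question}\label{q}
Is there a short proof that starts from the independence of the entries alone?
\end{question}

This note gives such a proof. We first fix the ensembles.

\subsection{Random matrix models}
Throughout, $\xi$ and $\zeta$ are real random variables with mean zero and finite moments of all orders, and $\xi$ has variance one.

\begin{definition}[Wigner matrix]
We denote by $\mat W_n$ an $n\times n$ real symmetric matrix whose entries on and above the diagonal are independent. Those above the diagonal are distributed as $\xi$, and those on it as $\zeta$.
\end{definition}

\begin{definition}[Sample covariance matrix]
We put $\mat S_n:=\sum_{i=1}^n y_iy_i^\T$, where the coordinates of $y_1,\dots,y_n\in\mathbb R^n$ are independent copies of $\xi$.
\end{definition}

These assumptions cover both alternatives of condition \textbf{C0} in \cite{OW}, as well as condition \textbf{C1}. Nothing is assumed about the joint law of the matrices for different $n$.

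For $z\notin[-2,2]$, let $\omega=\omega(z)$ be the solution of
\[
 \omega+\frac1\omega=z,\qquad |\omega|>1 .
\]
The Stieltjes transform of the semicircle law is $\msc(z)=-1/\omega(z)$, so $|\msc|\le1$. That of the Marchenko--Pastur law on $[0,4]$ is $\mMP(z)=-1/(1+\omega(z-2))$.

\subsection{Notation}
Asymptotic notation refers to $n\to\infty$, and $n$ is always taken sufficiently large. We write $\|\cdot\|$ for the spectral or Euclidean norm and $\lambda_{\max}$ for the largest eigenvalue of a symmetric matrix. Scalar multiples of the identity $\mat I$ are often written as scalars.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O_A(n^{-A})$ for every $A>0$. We write $X\prec Y$ if, for each fixed $\eps>0$, we have $|X|\le n^\eps Y$ w.o.p. To say that such a bound holds on an event $\Omega$ means that it holds for $\mathbf 1_\Omega X$. All bounds are uniform in the parameters that may vary with $n$. By the union bound, the relation $\prec$ therefore passes to products and to sums of polynomially many terms. By Markov's inequality, $X\prec Y$ whenever $Y$ is deterministic and $\|X\|_{L^p}=O_p(Y)$ for every $p$.

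\section{Main results}

\subsection{Location of the eigenvalues}
Fix $k\ge1$ and $\delta>0$. Let $\mat P_n$ be deterministic complex $n\times n$ matrices of rank at most $k$, with $\sup_n\|\mat P_n\|<\infty$. We assume that, for large $n$, no eigenvalue $\lambda$ of $\mat P_n$ satisfies $|1-|\lambda||<\delta$. Let $\lambda_1,\dots,\lambda_j$ be its eigenvalues of modulus at least $1+\delta$, and put
\[
 \theta_i:=\lambda_i+\frac1{\lambda_i},\qquad 1\le i\le j .
\]
Both $j$ and the $\lambda_i$ may depend on $n$. The following is \cite[Theorem 2.9]{OW}, with every admissible $\delta'$ in place of some $\delta'$.

\begin{theorem}[Wigner matrices]\label{thm:main}
Let $0<\delta'<\frac{\delta^2}{1+\delta}$ and $\eps>0$. Almost surely, for all large $n$, the matrix $\frac1{\sqrt n}\mat W_n+\mat P_n$ has exactly $j$ eigenvalues at distance more than $\delta'$ from $[-2,2]$. In a suitable order, they equal $\theta_i+o(1)$, $1\le i\le j$. Each of its other eigenvalues $z$ satisfies
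\[
 |\Im z|\le n^{-1+\eps},\qquad |\Re z|\le 2+n^{-2/3+\eps}.
\]
\end{theorem}

The method also yields the multiplicative version, \cite[Theorem 2.11]{OW}.

\begin{theorem}[Sample covariance matrices]\label{thm:cov}
Let $0<\delta'<\frac{\delta^2}{1+\delta}$ and $\eps>0$. Almost surely, for all large $n$, the matrix $\frac1n\mat S_n(\mat I+\mat P_n)$ has exactly $j$ eigenvalues at distance more than $\delta'$ from $[0,4]$. In a suitable order, they equal $2+\theta_i+o(1)$, $1\le i\le j$. Each of its other eigenvalues $z$ satisfies either $|z|\le\delta'$ or
\[
 |\Im z|\le n^{-1+\eps},\qquad 0<\Re z\le 4+n^{-2/3+\eps}.
\]
\end{theorem}

\subsection{The unperturbed matrix}
Theorem \ref{thm:main} follows quickly from two facts about $\mat W_n$. Both are known \cite{BEKYY,EKYY,EYY,KY}. Our contribution is to prove them from scratch by one short argument.

\begin{theorem}[Spectral norm]\label{thm:norm}
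For each $\eps>0$, w.o.p. the spectrum of $\frac1{\sqrt n}\mat W_n$ lies in $J_n:=[-2-n^{-2/3+\eps},\,2+n^{-2/3+\eps}]$.
\end{theorem}

\begin{theorem}[Resolvent]\label{thm:iso}
Let $\mat G(z):=(\frac1{\sqrt n}\mat W_n-z)^{-1}$. Fix $0<\eps<1/3$ and $\kappa\ge1$, and put
\[
 \mathcal D_n:=\{z\in\mathbb C:|z|\le\kappa,\ \dist(z,J_n)\ge n^{-1+\eps}\}.
\]
There are numbers $\alpha_n\to0$ such that, for any deterministic unit vectors $u,u'\in\mathbb C^n$, w.o.p.
\[
 \sup_{z\in\mathcal D_n}|u^*\mat G(z)u'-\msc(z)u^*u'|\le\alpha_n .
\]
\end{theorem}

The idea is as follows. Adding a row and a column to a matrix changes its resolvent by a rank one matrix. On average, this change is close to a multiple of the square of the resolvent, which is the derivative in $z$. A small shift of $z$ therefore cancels it. Starting from the empty matrix and repeating this $n$ times, we write $\mat G(z)-\msc(z)$ as a martingale plus small errors.

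Earlier proofs of these facts combine a self-consistent equation and a bootstrap in $\Im z$ with further tools: fluctuation averaging \cite{EKYY,EYY}, comparison with a Gaussian ensemble \cite{KY}, graphical expansions of high moments \cite{BEKYY}, or cumulant expansions \cite{HKR}. The more recent zigzag strategy \cite{E,MM} alternates a Gaussian flow with a comparison step. None of these tools appears below.

We do borrow several ideas. Following the resolvent along a characteristic goes back to Pastur \cite{P}. Its use on small scales, with stopping times and Gronwall's inequality, is taken from the work of Huang and Landon \cite{HL} and of von Soosten and Warzel \cite{SW}. The closest precedents are two flows that need no comparison step. The diffusion in \cite{SW} gives a weak local law in the bulk for entries with a regular density. The Bernoulli flow of Henheik and Knowles \cite{HK} gives optimal bulk estimates for Erd\H{o}s--R\'enyi graphs. Here the role of time is played by the size of the matrix instead, so the law of the entries enters only through bounds on linear and quadratic forms.

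Our treatment of the edge adapts the argument of Adhikari and Huang \cite{AH} for Dyson Brownian motion. Rank one updates with a moving real spectral parameter are the basis of the barrier method \cite{BSS,CT,SV}. Finally, the reduction to a $k\times k$ determinant is standard \cite{BGN,T} and is also used in \cite{OW}.

\subsection{Outline}
Section \ref{sec:main} deduces Theorem \ref{thm:main} from Theorems \ref{thm:norm} and \ref{thm:iso}, which are proved in Section \ref{sec:flow}. Section \ref{sec:cov} treats sample covariance matrices and is not needed for Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We may assume $\eps<1/3$. Take $\kappa:=3+\sup_n\|\mat P_n\|$. By the singular value decomposition, $\mat P_n=\mat A\mat B$, where $\mat A$ is $n\times k$, $\mat B$ is $k\times n$, and both have norm $O(1)$. The eigenvalues of $\mat B\mat A$ are $\lambda_1,\dots,\lambda_j$ together with numbers $\lambda_{j+1},\dots,\lambda_k$ of modulus at most $1-\delta$.

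By the Borel--Cantelli lemma, almost surely, for large $n$, the conclusion of Theorem \ref{thm:norm} holds, and that of Theorem \ref{thm:iso} applies to each entry of $\mat B\mat G(z)\mat A$. Then all eigenvalues of $\frac1{\sqrt n}\mat W_n+\mat P_n$ have modulus less than $\kappa$. For $z\notin J_n$, we have
\[
 \det\Big(\tfrac1{\sqrt n}\mat W_n+\mat P_n-z\Big)=\det\Big(\tfrac1{\sqrt n}\mat W_n-z\Big)F(z),
\]
where $F(z):=\det(\mat I+\mat B\mat G(z)\mat A)$. So the eigenvalues in $\mathcal D_n$ are the zeros of $F$, with multiplicity. Uniformly on $\mathcal D_n$,
\begin{equation}\label{eq:F}
 F(z)=F_0(z)+O(\alpha_n),\qquad F_0(z):=\prod_{i=1}^k\Big(1-\frac{\lambda_i}{\omega(z)}\Big).
\end{equation}
The factors with $i>j$ have modulus at least $\delta$. For $i\le j$, we have
\[
 z-\theta_i=(\omega-\lambda_i)\Big(1-\frac1{\omega\lambda_i}\Big),
\]
where the last factor is nonzero and has modulus at most $2$. Also $|\omega|\le\kappa+1$. Hence the zeros of $F_0$ are $\theta_1,\dots,\theta_j$, and $|F_0(z)|\ge c\prod_{i\le j}|z-\theta_i|$ on $\mathcal D_n$ for a constant $c>0$. These zeros stay away from $[-2,2]$, since for $|a|=1$
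\[
 |\theta_i-a-\bar a|=\frac{|\lambda_i-a|\,|\lambda_i-\bar a|}{|\lambda_i|}\ge\frac{(|\lambda_i|-1)^2}{|\lambda_i|}\ge\frac{\delta^2}{1+\delta}.
\]

Choose $r_n\to0$ with $\alpha_n=o(r_n^k)$. Let $K\subset\mathcal D_n$ be the union of the closed disks of radius $r_n$ about the $\theta_i$. Then $|F-F_0|<|F_0|$ at every point of $\mathcal D_n$ outside the interior of $K$, so $F$ has no zeros there. By Rouch\'e's theorem, $F$ and $F_0$ have equally many zeros in each component of $K$. Thus $j$ eigenvalues can be matched with the $\theta_i$ up to an error $2kr_n$, and all others are within $n^{-1+\eps}$ of $J_n$. Since $\eps$ is arbitrary, the theorem follows. \qed

\section{Proof of Theorem \ref{thm:norm} and Theorem \ref{thm:iso}}\label{sec:flow}

We begin with the one probabilistic tool that we need.

\begin{lemma}[Moment bounds]\label{lem:mom}
Let $p\ge2$. Every finite complex martingale difference sequence $(d_i)$ satisfies
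\begin{equation}\label{eq:burk}
 \Big\|\sum_i d_i\Big\|_{L^p}^2\le C_p\sum_i\|d_i\|_{L^p}^2 .
\end{equation}
If the coordinates of $y$ are independent copies of $\xi$, then for any deterministic complex vector $b$ and matrix $\mat A$,
\begin{equation}\label{eq:forms}
 \|b^\T y\|_{L^p}=O_p(\|b\|),\qquad \|y^\T\mat Ay-\tr\mat A\|_{L^p}=O_p(\|\mat A\|_2).
\end{equation}
\end{lemma}

\begin{proof}
Burkholder's inequality \cite{B} states that $\|\sum d_i\|_{L^p}^2\le C_p\|\sum|d_i|^2\|_{L^{p/2}}$. The triangle inequality then gives \eqref{eq:burk}, of which the first bound in \eqref{eq:forms} is a special case. For the second, apply \eqref{eq:burk} to $d_i=A_{ii}(y_i^2-1)+y_i\sum_{l<i}(A_{il}+A_{li})y_l$, and use the first bound for the inner sum.
\end{proof}

\subsection{Adding one row and column}
Let $\mat M_t$ be the upper-left $t\times t$ minor of $\mat W_n$, without normalization. The matrix $\mat M_0$ is empty, with trace and norm zero. Write $\E_t$ for the expectation conditional on $\mat M_t$, and $\|\cdot\|_{p,t}:=(\E_t|\cdot|^p)^{1/p}$.

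Fix $w\in\mathbb C$ with $\Im w>0$ and an integer $1\le T\le n$ with $T<|w|^2$. Put
\[
 N:=|w|^2,\qquad L:=N-T,\qquad s_t:=N-t,\qquad \sigma:=\frac{\Im w}{|w|}.
\]
As $t$ runs from $0$ to $T$, the number $s_t$ decreases in unit steps from $N$ to $L$. The spectral parameter moves along the line
\begin{equation}\label{eq:z}
 z_t:=w+\frac tw,\qquad \eta_t:=\Im z_t=\frac{\sigma s_t}{|w|}.
\end{equation}
We will show that $\mat G_t:=(\mat M_t-z_t)^{-1}$ stays close to $-1/w$. The error and its trace are
\[
 \mat Y_t:=\mat G_t+\frac1w\mat I_t,\qquad X_t:=\tr\mat Y_t .
\]
Matrices and vectors are padded with zeros whenever their sizes differ. In particular, $\mat Y_0=0$.

For the step from $t$ to $t+1$, let $(y,\zeta')\in\mathbb R^t\times\mathbb R$ be the last column of $\mat M_{t+1}$. Suppressing the index $t$, we put
\[
 \mat R:=(\mat M_t-z_{t+1})^{-1},\qquad v:=\begin{pmatrix}\mat Ry\\-1\end{pmatrix},\qquad D:=z_{t+1}+y^\T\mat Ry-\zeta' .
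\]

\begin{lemma}[Identities]\label{lem:id}
We have
\begin{gather}
 \mat Y_{t+1}-\mat Y_t=\frac{\E_t[vv^\T]}{w}-\frac{vv^\T}{D}-\frac{\mat R^2\mat G_t}{w^2},\label{eq:step}\\
 \E_tD=w+X_t+\frac{1+\tr\mat R\mat G_t}{w},\label{eq:mean}\\
 \eta_t\,(1+\|\mat G_t\|_2^2)=\Im w+\Im X_t .\label{eq:ward}
\end{gather}
\end{lemma}

\begin{proof}
The Schur complement formula reads $\mat G_{t+1}=\mat R-vv^\T/D$. With $e$ the $(t+1)$-st coordinate vector, this gives
\[
 \mat Y_{t+1}-\mat Y_t=\mat R-\mat G_t+ee^\T/w-vv^\T/D .
\]
Two uses of the resolvent identity give $\mat R-\mat G_t=\mat R\mat G_t/w=\mat R^2/w-\mat R^2\mat G_t/w^2$. Since $\E_t[vv^\T]=\mat R^2+ee^\T$, we obtain \eqref{eq:step}. Next, $z_t+\tr\mat G_t=w+X_t$. Together with $\E_tD=z_{t+1}+\tr\mat R$, this yields \eqref{eq:mean}. Taking imaginary parts in it yields \eqref{eq:ward}, because $\Im\tr\mat G_t=\eta_t\|\mat G_t\|_2^2$.
\end{proof}

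By \eqref{eq:step}, the increments of $\mat Y_t$ are nearly centered as long as $D$ is close to $w$. The next lemma shows that this is so on the event
\[
 \Omega_t:=\big\{|X_t|\le|w|\sqrt L/s_t\big\}.
\]
We assume that, for some constants $c,\eps>0$,
\begin{equation}\label{eq:standing}
 L\ge n^\eps,\qquad \sigma^2L\ge c .
\end{equation}

\begin{lemma}[Estimates for one step]\label{lem:one}
Assume \eqref{eq:standing}, and let $t<T$. Then $\|\mat Rx\|\le2\|\mat G_tx\|$ for all $x$. On $\Omega_t$, with $Z:=D-\E_tD$ and a constant $C$, we have
\begin{gather}
 1+\|\mat R\|_2^2\le|w|^2a_t,\qquad\text{where } a_t:=\frac1{s_t}+\frac{CL}{s_t^2}=O\Big(\frac1{s_t}\Big),\label{eq:HS}\\
 D-w=X_t+Z+O\Big(\frac{|w|}{s_t}\Big),\qquad \|Z\|_{p,t}=O_p\Big(\frac{|w|}{\sqrt{s_t}}\Big).\label{eq:D}
\end{gather}
Consequently, $D-w\prec|w|/\sqrt{s_t}$ and $1/D\prec1/|w|$ on $\Omega_t$.
\end{lemma}

\begin{proof}
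We have $\mat R=(\mat I-\mat G_t/w)^{-1}\mat G_t$ and
\[
 \frac{\|\mat G_t\|}{|w|}\le\frac1{\eta_t|w|}=\frac1{\sigma s_t}=O\Big(\frac{\sqrt L}{s_t}\Big)=o(1).
\]
Hence $\|\mat Rx\|\le(1+O(\sqrt L/s_t))\|\mat G_tx\|$, which gives the first claim. On $\Omega_t$, we have $|X_t|/\Im w\le\sqrt L/(\sigma s_t)=O(L/s_t)$. So \eqref{eq:z} and \eqref{eq:ward} give
\[
 1+\|\mat G_t\|_2^2\le\frac{|w|^2}{s_t}\big(1+O(L/s_t)\big),
\]
and \eqref{eq:HS} follows. Now \eqref{eq:D} follows from \eqref{eq:mean} and from \eqref{eq:forms} applied to $Z=y^\T\mat Ry-\tr\mat R-\zeta'$. The last claim holds because $|X_t|\le|w|/\sqrt{s_t}$ on $\Omega_t$ and $s_t\ge n^\eps$.
\end{proof}

\subsection{The trace of the resolvent}
The following lemma is the core of the argument. We will use it twice, with different bounds $\gamma_t$ for $\|\mat G_t\|$.

\begin{lemma}[Trace estimate]\label{lem:trace}
Assume \eqref{eq:standing}. Let $\gamma_t\ge|w|/s_t$ be deterministic numbers with
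\begin{equation}\label{eq:V}
 V^2:=\sum_{t<T}s_t\gamma_t^2\le n^{-\eps}|w|^2L .
\end{equation}
Then the following implication holds w.o.p. If $\|\mat G_t\|\le\gamma_t$ for all $t<T$, then $|X_t|\le n^{-\eps/4}|w|\sqrt L/s_t$ for all $t\le T$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first $t<T$ at which $\Omega_t$ fails or $\|\mat G_t\|>\gamma_t$, and let $\tau:=T$ if there is none. We estimate one step on the event $\{t<\tau\}$, which is determined by $\mat M_t$.

Write $v^\T v=q+Q$, where $q:=\E_t[v^\T v]=1+\tr\mat R^2$. By \eqref{eq:HS} and \eqref{eq:forms},
\[
 |q|\le|w|^2a_t,\qquad \|Q\|_{p,t}=O_p(\|\mat R\|\,\|\mat R\|_2)=O_p(\gamma_t|w|/\sqrt{s_t}).
\]
Taking the trace of \eqref{eq:step} and expanding $1/D$ about $1/w$ gives the identity
\[
 X_{t+1}-X_t=\frac{q(D-w)}{w^2}-\frac Qw+\frac{Q(D-w)}{wD}-\frac{q(D-w)^2}{w^2D}-\frac{\tr\mat R^2\mat G_t}{w^2}.
\]
By Lemma \ref{lem:one} and the assumption $|w|/s_t\le\gamma_t$, each of the last three terms is $\prec\gamma_t/s_t$. Inserting \eqref{eq:D} in the first term, we find
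\[
 X_{t+1}-X_t=\frac q{w^2}X_t+d_t+r_t,\qquad d_t:=\frac{qZ}{w^2}-\frac Qw,
\]
where
\[
 \E_td_t=0,\qquad \|d_t\|_{p,t}=O_p(\gamma_t/\sqrt{s_t}),\qquad r_t\prec\gamma_t/s_t .
\]
Set $d_t=r_t=0$ for $t\ge\tau$. By \eqref{eq:burk} and the Cauchy--Schwarz inequality, for each $t\le T$,
\[
 \sum_{i<t}d_i\prec\Big(\sum_{i<t}\frac{\gamma_i^2}{s_i}\Big)^{1/2}\le\frac V{s_t},
 \qquad
 \sum_{i<t}r_i\prec V\Big(\sum_{i<t}\frac1{s_i^3}\Big)^{1/2}\le\frac V{s_t}.
\]
Thus, with $A:=n^{\eps/8}V$, w.o.p.
\[
 |X_t|\le\frac A{s_t}+\sum_{i<t}a_i|X_i|\qquad\text{for all } t\le\tau .
\]
Since $1+1/s_l=s_{l-1}/s_l$ and $\sum_{l<T}L/s_l^2\le1$, we have $\prod_{i<l<t}(1+a_l)\le e^Cs_i/s_t$. Also $\sum_{i<T}a_i=O(\log n)$. The discrete Gronwall inequality now gives, for $t\le\tau$,
\[
 |X_t|\le\frac A{s_t}+\sum_{i<t}a_i\frac A{s_i}\prod_{i<l<t}(1+a_l)=O\Big(\frac{A\log n}{s_t}\Big)\le n^{-\eps/4}\frac{|w|\sqrt L}{s_t}.
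\]
In particular, $\Omega_\tau$ holds. So if $\|\mat G_t\|\le\gamma_t$ for all $t<T$, then $\tau=T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:norm}}\label{sec:norm}
Let $0<\eps<1/3$ and $\ell:=\lceil n^{2/3+\eps}\rceil$. Put $f_t(x):=x+t/x$, and define the barrier
\[
 b_t:=f_t(\sqrt{t+\ell})\le3\sqrt n .
\]
We show that w.o.p. $\lambda_{\max}(\mat M_t)\le b_t$ for all $t\le n$. This suffices, because
\[
 b_n-2\sqrt n=\frac{(\sqrt{n+\ell}-\sqrt n)^2}{\sqrt{n+\ell}}\le\frac{\ell^2}{4n^{3/2}}\le\sqrt n\,n^{-2/3+2\eps},
\]
the number $\eps$ is arbitrary, and the same bound applies to $-\mat W_n$.

For integers $1\le T\le n$ and $T+\ell\le N\le25n$, choose $w$ in the first quadrant with $|w|^2=N$ and $\sigma^2L=1/16$. Then \eqref{eq:standing} holds, and $N/L^{3/2}=O(n^{-3\eps/2})$. Let $h_t:=f_t(\sqrt N)$. Since $\Re z_t=h_t\sqrt{1-\sigma^2}$ and $h_t\sigma^2\le2\sqrt N\sigma^2\le\sigma L/\sqrt N\le\eta_t$, we have
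\begin{equation}\label{eq:close}
 |z_t-h_t|\le2\eta_t\qquad(t\le T).
\end{equation}
At times $t<T$, the point $h_t$ is well above the barrier:
\[
 h_t-b_t=\big(\sqrt N-\sqrt{t+\ell}\big)\Big(1-\frac t{\sqrt{N(t+\ell)}}\Big)\ge\frac{T-t}{2\sqrt N}\cdot\frac{s_t}{2N}.
\]
Any real $\lambda\le b_t$ satisfies $|z_t-\lambda|\ge\eta_t$ and $|z_t-\lambda|\ge h_t-b_t-2\eta_t$. Hence $4|z_t-\lambda|\ge\eta_t+h_t-b_t$. It follows that $\lambda_{\max}(\mat M_t)\le b_t$ implies
\begin{equation}\label{eq:gamma}
 \|\mat G_t\|\le\gamma_t:=\frac{16|w|}{s_t\,(\sigma+(T-t)/N)} .
\end{equation}
These numbers satisfy $\gamma_t\ge|w|/s_t$ and \eqref{eq:V}, since
\[
 \sum_{t<T}s_t\gamma_t^2\le\frac{256|w|^2}{L}\sum_{i\ge1}\Big(\sigma+\frac iN\Big)^{-2}\le\frac{256|w|^2N}{L\sigma}=O\big(n^{-3\eps/2}|w|^2L\big).
\]

We work on the event that the implication in Lemma \ref{lem:trace} holds for all $O(n^2)$ pairs $(T,N)$, and that $\|y\|+|\zeta'|\le2\sqrt n$ at every step. By \eqref{eq:forms} and the union bound, this event holds w.o.p. We argue by induction on $T$. Suppose that $\lambda_{\max}(\mat M_t)\le b_t$ for all $t<T$. For every admissible $N$, \eqref{eq:ward} and Lemma \ref{lem:trace} give
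\begin{equation}\label{eq:count}
 \sum_i\frac{\eta_T^2}{|\lambda_i(\mat M_T)-z_T|^2}\le\eta_T(\Im w+|X_T|)\le\sigma^2L+n^{-\eps/4}\sigma\sqrt L<\frac19 .
\end{equation}
By \eqref{eq:close}, no eigenvalue of $\mat M_T$ lies in $[h_T-\eta_T,h_T+\eta_T]$. When $N$ increases by one, $h_T$ increases by at most $1/(2\sqrt N)\le\eta_T$. As $N$ runs from $T+\ell$ to $25n$, these intervals therefore cover $[b_T,5\sqrt n]$. On the other hand,
\[
 \lambda_{\max}(\mat M_T)\le b_{T-1}+\|y\|+|\zeta'|\le5\sqrt n .
\]
So $\lambda_{\max}(\mat M_T)<b_T$, and the induction is complete. \qed

\subsection{Proof of Theorem \ref{thm:iso}}\label{sec:iso}
We first treat a single point $z$ that is not too close to the real line.

\begin{lemma}\label{lem:point}
Fix $\eps>0$. Let $u\in\mathbb R^n$ be a unit vector, and let $z$ satisfy $\Im z>0$ and $n\Im z\Im\msc(z)\ge n^\eps$. Then
\[
 u^\T\mat G(z)u-\msc(z)\prec n^{-\eps/2}\Im\msc(z).
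\]
\end{lemma}

\begin{proof}
Take $w:=\sqrt n\,\omega(z)$ and $T:=n$. Then $z_n=\sqrt n\,z$, and
\[
 \mat G(z)-\msc(z)=\sqrt n\,\mat Y_n,\qquad \Im\msc(z)=\frac{\sigma\sqrt n}{|w|},\qquad n\Im z\Im\msc(z)=\frac nN\sigma^2L .
\]
So $L\ge\sigma^2L\ge n^\eps$. Lemma \ref{lem:trace} applies, with $\eps/2$ in place of $\eps$, to the trivial bounds $\gamma_t:=1/\eta_t$, because $\sum_{t<n}s_t/\eta_t^2=O(|w|^2\sigma^{-2}\log n)$. Hence w.o.p. all the events $\Omega_t$ hold.

Put $x_t:=u^\T\mat Y_tu$. Let $\tau$ be the first $t<n$ at which $\Omega_t$ fails or $|x_t|>\sigma/|w|$, and let $\tau:=n$ if there is none. For $t<\tau$,
\[
 \eta_t\|\mat G_tu\|^2=\Im u^\T\mat G_tu\le|x_t|+\frac\sigma{|w|}\le\frac{2\sigma}{|w|}.
\]
Thus $\|\mat G_tu\|^2$ and $\|\mat Ru\|^2$ are $O(1/s_t)$. With $\beta:=(u^\T v)^2=(y^\T\mat Ru-u_{t+1})^2$, identity \eqref{eq:step} gives
\begin{equation}\label{eq:three}
 x_{t+1}-x_t=\frac{\E_t\beta-\beta}w+\frac{\beta(D-w)}{wD}-\frac{u^\T\mat R^2\mat G_tu}{w^2}.
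\end{equation}
By \eqref{eq:forms}, we have $\|\beta-\E_t\beta\|_{p,t}=O_p(1/s_t+|u_{t+1}|/\sqrt{s_t})$ and $\beta\prec1/s_t+u_{t+1}^2$. We sum \eqref{eq:three} over $t<\tau$. We use \eqref{eq:burk} for the first term, Lemma \ref{lem:one} for the second, and $\|\mat R\|\le2/\eta_t$ for the third. This yields
\[
 |w|x_\tau\prec\Big(\sum_{t<n}\Big(\frac1{s_t^2}+\frac{u_{t+1}^2}{s_t}\Big)\Big)^{1/2}
 +\sum_{t<n}\Big(\frac1{s_t^{3/2}}+\frac{u_{t+1}^2}{\sqrt{s_t}}\Big)
 +\sum_{t<n}\frac1{\sigma s_t^2}.
\]
Each of the three expressions is $O(L^{-1/2})$, and $L^{-1/2}\le n^{-\eps/2}\sigma$. So $x_\tau\prec n^{-\eps/2}\sigma/|w|$. Therefore $\tau=n$ w.o.p., and the lemma follows.
\end{proof}

It remains to reach the rest of $\mathcal D_n$. We do this by moving $z$ vertically, a standard device (see \cite{BGK}).

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Since $\mat G(z)$ is symmetric and $\mat G(\bar z)=\overline{\mat G(z)}$, linearity and polarization reduce the claim to $u=u'\in\mathbb R^n$ and $\Im z\ge0$. Write $g(z):=u^\T\mat G(z)u$ and $m:=\msc$. Let
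\[
 \mathcal U:=\{z:|\Re z|\le\kappa,\ 0<\Im z\le\kappa,\ n\Im z\Im m(z)\ge n^{\eps/2}\}.
\]
On $\mathcal U$, both $\Im z$ and $\Im m(z)$ are at least $1/n$, so $g$ and $m$ are $n^2$-Lipschitz there. Applying Lemma \ref{lem:point} at the $O(n^{10})$ points of an $n^{-5}$-net of $\mathcal U$, we find that w.o.p.
\begin{equation}\label{eq:U}
 |g-m|\le n^{-\eps/5}\Im m\qquad\text{on }\mathcal U .
\end{equation}
By Theorem \ref{thm:norm}, we may also assume that $g$, like $m$, is the Stieltjes transform of a probability measure on $J_n$.

Now let $z=E+\sqrt{-1}\,\eta\in\mathcal D_n\setminus\mathcal U$, with $\eta\ge0$. The product $\Im z\Im m(z)$ is continuous and increasing along vertical half-lines, and it is bounded below at height one. So there is a point $z'=E+\sqrt{-1}\,\eta'\in\mathcal U$ with $\eta<\eta'\le1$ and $n\eta'\Im m(z')=n^{\eps/2}$. For $x\in J_n$, we have $|x-z'|\le(1+\eta'n^{1-\eps})|x-z|$, and hence
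\[
 \Big|\frac1{x-z}-\frac1{x-z'}\Big|\le(1+\eta'n^{1-\eps})\Im\frac1{x-z'} .
\]
We integrate this against both measures and use \eqref{eq:U} at $z'$. The result is
\[
 |g(z)-m(z)|\le4(1+\eta'n^{1-\eps})\Im m(z')=4\Im m(z')+4n^{-\eps/2}.
\]
If $\eta'\ge n^{-1+\eps}$, then $\Im m(z')\le n^{-\eps/2}$. Otherwise $\eta<n^{-1+\eps}$, which forces $E\notin J_n$. In that case $\Im m(z')=o(1)$ uniformly, because $m$ extends continuously to the closed upper half-plane and is real on $\mathbb R\setminus(-2,2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:cov}}\label{sec:cov}

We now reveal the vectors $y_i$ one at a time. Let $\mat M_t:=\sum_{i\le t}y_iy_i^\T$. For a parameter $\omega$ with $\Im\omega>0$ and $n|\omega|^2>T$, put
\[
 w:=\frac\omega{1+\omega},\qquad N:=n|\omega|^2,\qquad z_t:=n(1+\omega)+\frac tw=n+t+n\omega+\frac t\omega .
\]
Define $L$, $s_t$, $\sigma$, $\eta_t$, $\mat G_t$ and $\mat R$ from these as before. Since $\Im w=\Im\omega/|1+\omega|^2$, we again have $\eta_t=\sigma s_t/|w|$. With $y:=y_{t+1}$, let
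\[
 \mat Y_t:=\mat G_t+\frac1{z_0}\mat I,\qquad X_t:=\tr\mat Y_t,\qquad v:=\mat Ry,\qquad D:=1+y^\T\mat Ry .
\]
Then $\mat Y_0=0$, $1+\tr\mat G_t=w+X_t$ and $\E_t[vv^\T]=\mat R^2$. The Sherman--Morrison formula gives $\mat G_{t+1}=\mat R-vv^\T/D$. Hence \eqref{eq:step} holds as it stands, while \eqref{eq:mean} and \eqref{eq:ward} become
\[
 \E_tD=w+X_t+\frac{\tr\mat R\mat G_t}w,\qquad \eta_t\|\mat G_t\|_2^2=\Im w+\Im X_t .
\]
The proofs of Lemmas \ref{lem:one} and \ref{lem:trace} use these three identities and the formula for $\eta_t$, but never the relation $N=|w|^2$. Both lemmas therefore hold here with the same proofs, after deleting $\zeta'$ and the summand $1$ in $1+\|\mat G_t\|_2^2$, $1+\|\mat R\|_2^2$ and $1+\tr\mat R^2$.

\subsection{The spectral norm}
The map $x\mapsto(x-n-t)/\sqrt n$ sends $\mat M_t$ to a matrix $\hat{\mat M}_t$. It sends $z_t$ to $\hat w+t/\hat w$, where $\hat w:=\sqrt n\,\omega$, and this is the line \eqref{eq:z}. We run the induction of Section \ref{sec:norm} for $\hat{\mat M}_t$, choosing $\hat w$ as $w$ was chosen there. It starts with $\hat{\mat M}_0=-\sqrt n\,\mat I$.

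Now $1\le|1+\omega|\le6$. So $\sigma=\Im\hat w/(|\hat w|\,|1+\omega|)$ satisfies $1/576\le\sigma^2L\le1/16$, and $|w|\le|\hat w|/\sqrt n\le6|w|$. The bounds \eqref{eq:gamma} for $\hat w$, divided by $\sqrt n$, thus control $\|\mat G_t\|$ and satisfy the hypotheses of Lemma \ref{lem:trace}. This gives \eqref{eq:count}, whose left side is unchanged by the affine map. Finally, by \eqref{eq:forms}, w.o.p. each step increases $\lambda_{\max}(\hat{\mat M}_t)$ by at most $\|y\|^2/\sqrt n\le2\sqrt n$. So the induction goes through, and $\lambda_{\max}(\hat{\mat M}_n)\le b_n$ w.o.p. Hence, for each $\eps>0$, w.o.p. the spectrum of $\frac1n\mat S_n$ lies in $J_n:=[0,4+n^{-2/3+\eps}]$.

\subsection{The resolvent}
Let $\mat G(z):=(\frac1n\mat S_n-z)^{-1}$. For $\Im z>0$, take $\omega:=\omega(z-2)$ and $T:=n$. Then $z_n=nz$, and
\[
 \mat G(z)-\mMP(z)=n\mat Y_n,\qquad \Im\mMP(z)=\sigma|w|,\qquad n\Im z\Im\mMP(z)=\sigma^2L .
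\]
In the proof of Lemma \ref{lem:point}, replace the threshold $\sigma/|w|$ by $\Im(-1/z_0)=\sigma|w|/n$. Before the stopping time, $\|\mat G_tu\|^2\le2|w|^2/(ns_t)$, and $\beta=(y^\T\mat Ru)^2$. So the bounds on the three terms of \eqref{eq:three} lose their terms in $u_{t+1}$ and are multiplied by $|w|^2/n$, as is the threshold. This proves Lemma \ref{lem:point} with $\mMP$ in place of $\msc$.

On $\{|z|\ge\delta',\ \Im z\ge0\}$, the function $\mMP$ is bounded and continuous up to the real axis, where it is real off $(0,4)$. Moving $z$ upward does not leave this set. The proof of Theorem \ref{thm:iso} therefore applies to the new $\mat G$, $J_n$ and $\mMP$, once $\mathcal D_n$ and $\mathcal U$ are intersected with $\{|z|\ge\delta'\}$.

\subsection{The eigenvalues}
Take $\kappa:=5(1+\sup_n\|\mat P_n\|)$. For $z\notin J_n$,
\[
 \det\big(\tfrac1n\mat S_n(\mat I+\mat P_n)-z\big)=\det\big(\tfrac1n\mat S_n-z\big)\det\big(\mat I+\mat B(\mat I+z\mat G(z))\mat A\big).
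\]
Since $1+z\mMP(z)=-1/\omega(z-2)$, the last determinant equals $F_0(z-2)+o(1)$ uniformly on $\mathcal D_n$, with $F_0$ as in \eqref{eq:F}. The argument of Section \ref{sec:main} gives $j$ eigenvalues $2+\theta_i+o(1)$. It also shows that every other eigenvalue either has modulus less than $\delta'$ or is within $n^{-1+\eps}$ of $J_n$. An eigenvalue of the second kind with $|z|>\delta'$ has $\Re z>0$. Since $\eps$ is arbitrary, the theorem follows. \qed

\end{document}
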